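\documentclass{amsart}

\usepackage{amsmath, amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\renewcommand{\subset}{\subseteq}
\renewcommand\P{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cW{\mathcal{W}}
\newcommand\res{\mathbin{\upharpoonright}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\trcl}{trcl}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\AC}{\mathrm{AC}}
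\newcommand{\SVC}{\mathrm{SVC}}

\newcommand{\set}[2]{ \left\{ #1 :\, #2 \right\} }
\newcommand{\seqq}[2]{ \left\langle #1 :\, #2\right\rangle }

\title{Intermediate models up to forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $V$ be a model of ZF. By results of Grigorieff and Usuba, the symmetric extensions of $V$ are the models $V(A)$, where $A$ is a set in a generic extension of $V$. Which of these models can be reached from one another by ordinary set forcing? We determine both ends of this order.
\begin{itemize}
    \item Either $V(A)$ is a generic extension of $V$, or it has a generic extension of the form $V[H](\seqq{[x_n]}{n<\omega})$, where $H$ is generic for a collapse and the $[x_n]$ are the classes modulo finite of a sequence of Cohen reals.
    \item $V(A)$ is a generic extension of one of the models of Hayut and Shani if and only if it contains a Cohen real over $V$.
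\end{itemize}
It follows that over \emph{every} symmetric extension of a ZFC model in which choice fails, one can force the reals to be a countable union of countable sets. We also prove, in ZF alone, that the axiom of choice is equivalent to each of the following holding in all generic extensions: choice for pairs, the Hahn--Banach theorem, the existence of a free ultrafilter on $\omega$, and the existence of a Vitali set.
\end{abstract}
\maketitle

\section{Introduction}
In how many essentially different ways can the axiom of choice fail in an intermediate model $V\subset M\subset V[G]$?
The basic intermediate models are those of the form $V(A)$, generated over $V$ by a single set $A\in V[G]$. Every intermediate model is an increasing union of these. By work of Grigorieff~\cite{Grigorieff} and Usuba~\cite{Usuba} they are precisely the symmetric extensions of $V$, and we will use that name for them.

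There are a great many such models. Karagila~\cite{Karagila-Bristol} for $V=L$, and Hayut and Shani~\cite{Hayut-Shani} for an arbitrary ground model, found a proper class of them inside a single Cohen extension, with unbounded Kinna--Wagner degrees. So it is natural to compare them more coarsely, by asking which can be obtained from which by forcing. Grigorieff showed that $V[G]$ is always a generic extension of $V(A)$, so the failure of choice can be erased. Much less is known about what can be reached while choice continues to fail. Monro~\cite{Monro-1983} constructed models over which forcing destroys various weak forms of choice, and Karagila and Schilhan~\cite{Karagila-Schilhan} did so for $\DC$ with a distributive forcing. These arguments use the structure of particular models.

Our main result is that all symmetric extensions, apart from the trivial ones, can be forced to become one and the same kind of model. For $x\subset\omega$, write $[x]$ for the set of all finite modifications of $x$.

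\begin{thm}\label{thm: dichotomy}
Let $V$ be \emph{any} model of $\ZF$ and let $M$ be a symmetric extension of $V$. Exactly one of the following holds.
\begin{enumerate}
    \item $M$ is a generic extension of $V$.
    \item For every sufficiently large limit ordinal $\gamma$, $M$ has a generic extension of the form
    \[ V[H]\bigl(\seqq{[x_n]}{n<\omega}\bigr), \]
    where $H$ is $\Col(\omega,V_\gamma)$-generic over $V$ and $\seqq{x_n}{n<\omega}$ is a generic sequence of Cohen reals over $V[H]$.
\end{enumerate}
\end{thm}

When $V$ satisfies $\ZFC$, alternative (1) just says that $M$ satisfies $\AC$. The collapse in (2) cannot be omitted, since $M$ may collapse cardinals. The theory of the model in (2) depends only on $V$ and $\gamma$. Thus any two symmetric extensions of a $\ZFC$ model in which choice fails, for example those of Cohen and of Solovay, have elementarily equivalent generic extensions in which choice still fails.

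The second result concerns the opposite end. Extending a construction of Monro~\cite{Monro-1973} through the ordinals, Hayut and Shani~\cite[Section~4]{Hayut-Shani} define symmetric extensions $M_\alpha=V(A_\alpha,T_\alpha)$ by a generic iteration. We call any model obtained from their iteration a \emph{Hayut--Shani model of height $\alpha$}. These models turn out to be universal.

\begin{thm}\label{thm: universal}
Let $V$ be any model of $\ZF$ and let $M$ be a symmetric extension of $V$ which contains a Cohen real over $V$. For every sufficiently large $\alpha$, $M$ is a generic extension of a Hayut--Shani model of height $\alpha$.
\end{thm}

The hypothesis is necessary, as every Hayut--Shani model contains Cohen reals. So, up to adding one Cohen real, every symmetric extension is produced by ordinary forcing over a single fixed hierarchy. A topos-theoretic antecedent, in which a permutation model with atoms is the universal object, is due to Freyd~\cite{Freyd}.

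\subsection{Destroying fragments of choice}
Blass's principle of small violations of choice, $\SVC$, holds if and only if some set forcing recovers $\AC$~\cite{Blass-SVC}. It holds in $L(\R)$ and in every symmetric extension of a $\ZFC$ model. By Theorem~\ref{thm: dichotomy}, a forcing construction over one explicit model can be carried out over all of these, as soon as choice fails. In particular, the pathologies of the Feferman--Levy model~\cite{Feferman-Levy} can be forced.

\begin{thm}[$\ZF+\SVC$]\label{thm: Feferman-Levy}
If $\AC$ fails, then there is a generic extension in which
\begin{itemize}
    \item $\R$ is a countable union of countable sets, and $\omega_1$ is singular;
    \item every set is a countable union of well-orderable sets;
    \item some countably infinite family of pairs has no choice function on any infinite subfamily.
\end{itemize}
\end{thm}

Hence, under $\SVC$, the axiom of choice is equivalent to $\DC$ holding in every generic extension, and even to $\omega_1$ being regular in every generic extension. We do not know whether $\SVC$ can be dropped from Theorem~\ref{thm: Feferman-Levy}. For many other consequences of choice we give a direct argument which needs no hypothesis. It therefore also applies to the models with deep failure of choice from \cite{Karagila-Bristol, Hayut-Shani}.

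\begin{thm}[$\ZF$]\label{thm: unconditional}
If $\AC$ fails, then there is a generic extension in which
\begin{itemize}
    \item some family of pairs has no choice function;
    \item $\mathcal{P}(\omega)/\mathrm{fin}$ cannot be linearly ordered, there is no Vitali set, and $\R$ has no basis over $\Q$;
    \item no finitely additive probability measure on $\mathcal{P}(\omega)$ vanishes on the finite sets, so there is no free ultrafilter on $\omega$ and the Hahn--Banach theorem fails.
\end{itemize}
\end{thm}

\subsection{A sketch of the proof}
We do not describe a poset in $M$ which witnesses Theorem~\ref{thm: dichotomy}. Instead we start from the target model $N=V[H](\seqq{[x_n]}{n<\omega})$ and build inside it a model $M^*$, elementarily equivalent to $M$ over $V$, such that $N$ is generated over $M^*$ by a subset of $M^*$. Then $N$ is a generic extension of $M^*$, and this fact transfers to $M$.

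The model $M^*$ is a term model. Its generators are arranged in $\omega$ many rows, each indexed by $\Z$, and the group $\Z^\omega$ acts by shifting the rows. Shifting renames the generators without changing the model. We arrange that a finite change in $x_n$ results in a shift of the rows from $n$ on. Then $M^*$ depends only on the classes $[x_n]$, while a single generator in row $n$ remembers the reals $x_0,\dots,x_n$. The first property puts $M^*$ inside $N$. The second lets us code the classes by a subset of $M^*$.

For this we need a poset of finite descriptions of the generators, in which the generators of a row are distinct and every condition is compatible with its distant shifts. There are two quite different sources for such a poset, according to whether or not all sets of $M$ are built from singletons by iterating unions indexed in $V$.

The model $N$ corresponds to the equivalence relation $E_0^\omega$ under Shani's translation between Borel reducibility and symmetric models~\cite{Shani}. From that point of view Theorem~\ref{thm: dichotomy} is a relative of the seventh dichotomy of Hjorth and Kechris~\cite{Hjorth-Kechris}, and our fusion argument is of the kind used in that subject. The hierarchy of iterated unions goes back to Blass~\cite{Blass-ultrafilters}, and the two cases parallel Gao's characterization of the automorphism groups with a complete left-invariant metric~\cite{Gao}. Adding witnesses generically to obtain \L o\'s's theorem without choice is an idea of Spector~\cite{Spector}.

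Section~\ref{section: preliminaries} collects the background. The posets are found in Section~\ref{section: shift posets}, and the term models are constructed in Section~\ref{section: construction}. Section~\ref{section: proof of dichotomy} proves Theorems~\ref{thm: dichotomy} and~\ref{thm: Feferman-Levy}. Theorems~\ref{thm: universal} and~\ref{thm: unconditional} are proved in Sections~\ref{section: towers} and~\ref{section: unconditional}, which depend only on Section~\ref{section: preliminaries}.

\section{Preliminaries}\label{section: preliminaries}
All models are transitive models of $\ZF$ with the same ordinals, and generic means set-generic. As usual, we speak of generic filters as though $V$ were countable. Formulas may use a predicate for the ground model, and we write $(M,V)$ when this matters. A \emph{subset of $V$} means a subset of some set in $V$. When $y$ is a subset of a given set, $[y]$ denotes the set of its finite modifications within that set.

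\subsection{Models generated by a set}
For $A\in V[G]$, the model $V(A)$ is the least model which contains $V$ and has $A$ as an element. Its construction is absolute. We use the following standard description (see \cite{Grigorieff} or \cite[Section~2.1]{Hayut-Shani}).

\begin{fact}\label{fact: definability}
Let $M=V(A)$ and $S=\trcl(\{A\})$. Then $(M,V)$ satisfies $\ZF$ in the language with a predicate for $V$, and there is a map from $V\times S^{<\omega}$ onto $M$ which is definable in $(M,V)$ from $A$.
\end{fact}

\begin{fact}\label{fact: Grigorieff}
Let $V[G]$ be a generic extension of a model $V$ of $\ZF$.
\begin{enumerate}
    \item For every $A\in V[G]$, $V[G]$ is a generic extension of $V(A)$.
    \item If $Z\in V[G]$ is a subset of $V$, then $V(Z)$ is a generic extension of $V$.
    \item For every sufficiently large limit ordinal $\gamma$, if $K$ is $\Col(\omega,V[G]_\gamma)$-generic over $V[G]$, then $V[G][K]=V[H]$ for some $H$ which is $\Col(\omega,V_\gamma)$-generic over $V$.
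    \item If $G'$ is generic over $V[G]$ for a poset in $V$, then $V[G]\cap V[G']=V$.
\end{enumerate}
\end{fact}

Parts (1) and (3) are Theorem~B and Theorem~1 of Section~4.9 in \cite{Grigorieff}; see also \cite[Section~2]{Usuba}. Parts (2) and (4) are well-known results of Solovay, whose proofs do not use choice. For (2), one intersects $G$ with the complete subalgebra generated by the Boolean values of the statements $\check v\in\dot Z$. This intersection is computed from $Z$ by recursion on the stages of generation.

\begin{lemma}\label{lemma: small}
Let $M=V(A)$ be a symmetric extension. Suppose that $M$ contains a map $f$ from a set in $V$ onto a transitive set which has $A$ as an element. Then $M$ is a generic extension of $V$.
\end{lemma}
\begin{proof}
Let $Z=\set{(i,j)}{f(i)\in f(j)}$. The recursion $f(j)=\set{f(i)}{(i,j)\in Z}$ recovers $f$ from $Z$. So $M=V(Z)$, and Fact~\ref{fact: Grigorieff}(2) applies.
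\end{proof}

\subsection{A permutation argument}
\begin{lemma}\label{lemma: permutation}
Let $\seqq{\Q_n,\Gamma_n}{n<\omega}$ belong to a model $U$. Suppose that each $\Gamma_n$ is a group of automorphisms of the poset $\Q_n$, and that for any $p,q\in\Q_n$ some $\sigma\in\Gamma_n$ makes $\sigma p$ compatible with $q$. Let $K=\seqq{K_n}{n<\omega}$ be generic for the finite support product. Let $O_n$ be the $\Gamma_n$-orbit of $K_n$, and let $O=\seqq{O_n}{n<\omega}$.
\begin{enumerate}
    \item Every set in $U(O)$ has a name which is fixed, up to forced equality, by $\Gamma_n$ for all sufficiently large $n$.
    \item Every subset of $U$ in $U(O)$ belongs to $U[K\res m]$ for some $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each member of $\trcl(\{O\})$ other than $O$ belongs to some $U[K\res m]$. By Fact~\ref{fact: definability}, every $X\in U(O)$ is definable in $(U[K],U)$ from $O$, some $K\res m$, and a parameter in $U$. For $n\geq m$, the group $\Gamma_n$ fixes the names of these parameters. This gives (1). The groups $\Gamma_n$ for $n\geq m$ together make any two conditions of the remaining product compatible. So over $U[K\res m]$ each statement $\check v\in\dot X$ is decided by the trivial condition, which gives (2).
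\end{proof}

\begin{defn}
A \textbf{Cohen sequence} over $U$ is a sequence $C=\seqq{C_n}{n<\omega}$, where each $C_n$ has the form $[x]$ for some $x\subset\omega$, such that every member of $C_0\times\dots\times C_{n}$ is a tuple of mutually generic Cohen reals over $U$. A \textbf{selector} for $C$ is a sequence $x=\seqq{x_n}{n<\omega}$ with $x_n\in C_n$ for all $n$.
\end{defn}

\begin{lemma}\label{lemma: selector}
Let $N=U(C)$, where $C$ is a Cohen sequence over $U$. Let $x$ be a selector added generically over $N$ by its finite initial segments. Then $x$ is a generic sequence of Cohen reals over $U$, and $N[x]=U[x]$. Moreover, $N$ is not of the form $U(Z)$ for any subset $Z$ of $U$.
\end{lemma}
\begin{proof}
Let $D\in U$ be dense in the finite support product of $\omega$ copies of Cohen forcing, and let $\langle x_0,\dots,x_{n-1}\rangle$ be an initial segment of a selector. These reals are mutually generic, so some $d\in D$ agrees with them. Each class $C_m$ contains a real agreeing with $d(m)$. Hence the initial segment can be extended so as to agree with all of $d$. This proves that $x$ is generic over $U$, and $N[x]=U[x]$ since $C$ is definable from $x$.

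Now Lemma~\ref{lemma: permutation} applies to $N$, with $\Gamma_n$ flipping finitely many bits. Any subset $Z$ of $U$ in $N$ lies in some $U[x\res m]$, and then $x_m\notin U(Z)$.
\end{proof}

\subsection{Finite transversals}
A \emph{transversal} of a family $\cF$ is a set which meets every member of $\cF$. The next lemma is standard.

\begin{lemma}[$\ZF$]\label{lemma: core}
Let $n<\omega$, and let $\cF$ be a nonempty family of sets of size at most $n$ which has a finite transversal. Then the union of all transversals of the least possible size is a nonempty finite subset of $\bigcup\cF$. We call it the \textbf{core} of $\cF$.
\end{lemma}
\begin{proof}
Let $k\geq 1$ be the least size of a transversal. A transversal of size $k$ is contained in $\bigcup\cF$. By induction on $j\leq k$, there are at most $n^j$ sets of size $j$ such that every transversal of size $k$ contains one of them. Indeed, a set of size $j<k$ misses some member of $\cF$, and any transversal containing it must also contain one of the at most $n$ points of that member. So there are at most $n^k$ transversals of size $k$.
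\end{proof}

\section{Shift posets}\label{section: shift posets}
Throughout Sections~\ref{section: shift posets} and~\ref{section: construction}, fix $M=V(A)\subset V[G]$ which is \emph{not} a generic extension of $V$, and let $S=\trcl(\{A\})$. Call $X\in M$ \textbf{small} if it is empty or if $M$ contains a map from a set in $V$ onto $X$. By Lemma~\ref{lemma: small}, $S$ is not small.

Say that $T\in M$ \textbf{generates} if $M$ contains a map from $J\times T^{<\omega}$ onto $S$ for some $J\in V$. Thus $S$ generates, and no small set does. We will choose a generating set $T$ and a parameter $z\in M$ from which $A$, $T$ and such a map are definable. By Fact~\ref{fact: definability} there is then a surjection
\[ \Phi\colon V\times T^{<\omega}\to M \]
definable in $(M,V)$ from $z$.

From now on \textbf{definable} means definable in $(M,V)$ from $z$ and parameters in $V$. A set is \textbf{definable over} $Y$ if finitely many parameters from $Y$ are allowed as well. As with ordinal definability, reflection shows that these notions are expressible in $(M,V)$. By Collection, if $Y\in M$ and every member of $S$ is definable over $Y$, then $Y$ generates.

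A \textbf{variable} is a triple $c=(n,i,l)\in\omega\times\Z\times\omega$. Its \textbf{row} is $n$, its \textbf{slot} is $(n,i)$, and it is \textbf{leading} if $l=0$. A \textbf{condition} is a pair $(a,B)$, where $a$ is a finite set of variables and $B\subset T^a$ is nonempty and definable. Write $B\res a'=\set{u\res a'}{u\in B}$, and order the conditions by
\[ (a',B')\leq(a,B)\iff a\subset a'\text{ and }B'\res a\subset B. \]
The group $\Z^\omega$ acts on variables by $g(n,i,l)=(n,i+g(n),l)$. It acts on assignments by $(gu)(gc)=u(c)$, and hence on conditions. Let $g_{n,m}\in\Z^\omega$ be the sequence which is $0$ below $n$ and $m$ from $n$ on.

\begin{defn}\label{defn: shift poset}
A \textbf{shift poset} is a nonempty $\Z^\omega$-invariant set $\P$ of conditions such that the following hold for every $p=(a,B)\in\P$.
\begin{enumerate}
    \item[(P1)] For every variable $c$ there is $(a',B')\leq p$ in $\P$ with $c\in a'$.
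    \item[(P2)] If $J\in V$ and $\seqq{B_j}{j\in J}$ is a definable sequence with union $T^a$, then $(a,B\cap B_j)\in\P$ for some $j$.
    \item[(P3)] Suppose $R\subset T^a\times T^k$ is definable and projects onto $T^a$. Then there are $(a',B')\leq p$ in $\P$ and $c_1,\dots,c_k\in a'$ such that $(u\res a,u(c_1),\dots,u(c_k))\in R$ for all $u\in B'$.
    \item[(P4)] Every $u\in B$ takes distinct values at distinct leading variables in the same row.
    \item[(P5)] For every $n$ and all sufficiently large $m$, the conditions $p$ and $g_{n,m}p$ have a common extension in $\P$.
\end{enumerate}
\end{defn}

\begin{lemma}[Existence of shift posets]\label{lemma: existence}
One can choose $T$ and $z$ so that there is a shift poset in every generic extension of $V[G]$ in which a sufficiently large rank initial segment of $M$ is countable.
\end{lemma}

Working in $(M,V)$, let $\cW_0$ be the class of small sets. For $\alpha>0$, let $\cW_\alpha$ consist of all unions $\bigcup_{j\in J}X_j$, where $J\in V$ and each $X_j$ belongs to some $\cW_\beta$ with $\beta<\alpha$. These classes increase with $\alpha$, and each is closed under subsets and finite unions. Their union $\cW$ contains all singletons. It is closed under subsets, and under unions of sequences in $M$ indexed by sets in $V$. We prove Lemma~\ref{lemma: existence} separately in the cases $S\notin\cW$ and $S\in\cW$.

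\subsection{The case $S\notin\cW$}
Take $T=S$ and $z=A$. Order the slots lexicographically. This order is preserved by $\Z^\omega$. Call a finite set of variables \emph{closed} if it contains the leading variable of every slot that it meets.

For closed $a$ we define when a set $B\subset S^a$ in $M$ is \textbf{large}, by recursion on the number of slots that $a$ meets. If $a=\emptyset$, large means nonempty. Otherwise, let $c$ be the leading variable of the last slot, and let $a^-$ be $a$ with this slot removed. Put
\[ \partial B=\set{u\in S^{a^-}}{\set{u'(c)}{u'\in B,\ u'\res a^-=u}\notin\cW}, \]
and declare $B$ to be large if $\partial B$ is large.

\begin{claim}\label{claim: large}
The following hold for closed sets of variables.
\begin{enumerate}
    \item $S^a$ is large, $\emptyset$ is not, and supersets of large sets are large. If the union of a sequence $\seqq{B_j}{j\in J}\in M$ is large, where $J\in V$, then some $B_j$ is large.
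    \item Suppose that all slots of $a_0$ precede all slots of $a_1$. Then $B\subset S^{a_0\cup a_1}$ is large if and only if the set of $u\in S^{a_0}$ whose section $B_u\subset S^{a_1}$ is large, is itself large.
    \item If $a$ and $a'$ have no slot in common, and $B\subset S^a$ and $B'\subset S^{a'}$ are large, then so is $B\times B'\subset S^{a\cup a'}$.
    \item Suppose that $a\subset a'$ meet the same slots and $B\subset S^a$ is large. Then the preimage of $B$ in $S^{a'}$ is large. If $a'\setminus a$ lies in the last slot, then every $B'\subset S^{a'}$ with $B'\res a=B$ is large.
    \item For distinct leading variables $c,c'\in a$, the set $\set{u\in S^a}{u(c)=u(c')}$ is not large.
\end{enumerate}
\end{claim}
\begin{proof}
Each part is an induction on the number of slots. For (1), we have $\partial S^a=S^{a^-}$ because $S\notin\cW$. The closure properties of $\cW$ show that $\partial$ is monotone and that $\partial\bigcup_jB_j=\bigcup_j\partial B_j$. For (2), the case $a_1=\emptyset$ is trivial, and otherwise $(\partial B)_u=\partial(B_u)$. For (3), if the last slot belongs to $a$ then $\partial(B\times B')=\partial B\times B'$. For (4), applying $\partial$ to the preimage of $B$ gives the preimage of $\partial B$, and in the second statement $\partial B'=\partial B$. For (5), if $c$ or $c'$ is in the last slot then applying $\partial$ gives $\emptyset$, since singletons are in $\cW$. Otherwise it gives the set defined by the same equation in $S^{a^-}$.
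\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma: existence} when $S\notin\cW$]
Let $\P$ consist of the conditions $(a,B)$ such that $a$ is closed, $B$ is large, and (P4) holds. It is nonempty and invariant. By parts (1) and (5) of the claim, a large set remains large when the assignments violating (P4) are removed.

Property (P1) now follows from parts (3) and (4), and (P2) from part (1). For (P3), we may assume by (P1) that $a\neq\emptyset$. Take $c_1,\dots,c_k$ to be new variables in the last slot of $a$. The assignments which extend a member of $B$ and satisfy $R$ form a large set, by part (4).

For (P5), split $a$ into the set $a_0$ of variables in rows below $n$ and the rest $a_1$. Let $g=g_{n,m}$, where $m$ is large enough that $a_1$ and $ga_1$ have no slot in common. Consider
\[ B'=\set{u\in S^{a\cup ga}}{u\res a\in B,\ u\res ga\in gB}. \]
For $u\in S^{a_0}$ we have $B'_u=B_u\times g(B_u)$. By part (3), this is large whenever $B_u$ is. By part (2), $B'$ is large. Removing the violations of (P4) gives a common extension of $p$ and $gp$.
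\end{proof}

\subsection{The case $S\in\cW$}
Let $\alpha$ be least such that $\cW_\alpha$ contains a generating set, and let $T$ be such a set. Then $\alpha>0$, so $T=\bigcup_{j\in J}X_j$, where $J\in V$ and each $X_j$ lies in an earlier class. By the choice of $\alpha$, no finite union of the sets $X_j$ generates. Choose $z$ as above, so that in addition $\seqq{X_j}{j\in J}$ is definable.

Call a set \textbf{algebraic over} $Y$ if it belongs to a finite set which is definable over $Y$.

\begin{claim}\label{claim: algebraic}
If $Y\in M$ does not generate, then some member of $T$ is not algebraic over $Y$.
\end{claim}
\begin{proof}
Let $y\in M$ be of least rank among the sets not definable over $Y$. Suppose that $y$ belongs to a finite set $E$ definable over $Y$. We may assume that all members of $E$ have the same rank. For each $y'\in E\setminus\{y\}$ pick a point of $y\mathbin{\triangle}y'$. These points have smaller rank, so they are definable over $Y$, and they single out $y$ within $E$. This is a contradiction, so $y$ is not algebraic over $Y$. Write $y=\Phi(v,t_1,\dots,t_k)$. If every $t_i$ were algebraic over $Y$, then $y$ would be too.
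\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma: existence} when $S\in\cW$]
Work in an extension in which $J$ is countable. Using the claim, choose finite unions $\emptyset=Y_0\subset Y_1\subset\cdots$ of the sets $X_j$, with $\bigcup_nY_n=T$, such that each set
\[ L_n=\set{t\in Y_{n+1}}{t\text{ is not algebraic over }Y_n} \]
is nonempty. Each $Y_n$ and each $L_n$ is definable, although the sequences need not belong to $M$. In particular $L_n$ is infinite, since otherwise its members would be algebraic.

Call an assignment \emph{admissible} if it satisfies (P4) and, for each $n$, sends the variables in row $n$ into $Y_{n+1}$ and the leading ones into $L_n$. Let $\P$ consist of all conditions $(a,B)$ in which every member of $B$ is admissible. It is nonempty and invariant.

Property (P1) holds since each $L_n$ is infinite. Property (P2) holds since some $B\cap B_j$ is nonempty. For (P3), pick $u\in B$ and $t_1,\dots,t_k$ with $(u,t_1,\dots,t_k)\in R$. These all lie in some $Y_{n+1}$. Let $c_1,\dots,c_k$ be new non-leading variables in row $n$. The admissible assignments which extend a member of $B$ and satisfy $R$ then form a nonempty definable set.

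For (P5), define $a_0$, $a_1$ and $g$ as in the previous case. Fix $u\in B\res a_0$, and note that its values lie in $Y_n$. For $w$ in the section $B_u$, let $\ell(w)$ be the set of values of $w$ at the leading variables of $a_1$. The family $\cF=\set{\ell(w)}{w\in B_u}$ is definable over $Y_n$. No member of $\bigcup\cF$ is algebraic over $Y_n$, as $\bigcup\cF\subset\bigcup_{k\geq n}L_k$.

If any two members of $\cF$, possibly equal, had a common point, then each would be a transversal. The core of $\cF$ would then be a nonempty finite subset of $\bigcup\cF$ definable over $Y_n$, which is impossible. So there are $w,w'\in B_u$ with $\ell(w)\cap\ell(w')=\emptyset$, and $u\cup w\cup gw'$ is admissible. Thus the admissible assignments on $a\cup ga$ whose restrictions lie in $B$ and in $gB$ form a nonempty definable set. This is a common extension of $p$ and $gp$.
\end{proof}

\section{The construction}\label{section: construction}
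Fix $T$ and $z$ from Lemma~\ref{lemma: existence}, and let $\gamma$ be a sufficiently large limit ordinal. By Fact~\ref{fact: Grigorieff}(3) there is a $\Col(\omega,V_\gamma)$-generic extension $U=V[H]$ of $V$ which is a generic extension of $V[G]$ and in which $V[G]_\gamma$ is countable. Fix a shift poset $\P\in U$. It is countable in $U$.

\subsection{Term models}
By (P1), (P2) and (P3), the following sets are dense and open in $\P$.
\begin{itemize}
    \item For each variable $c$, the set of $(a',B')$ with $c\in a'$.
    \item For each finite $a$ and each sequence $\seqq{B_j}{j\in J}$ as in (P2), the set of $(a',B')$ such that $a\subset a'$ and $B'\res a\subset B_j$ for some $j$.
    \item For each finite $a$ and each $R$ as in (P3), the set of $(a',B')$ with $a\subset a'$ for which there are $c_1,\dots,c_k$ as in (P3).
\end{itemize}
A set of the second kind depends only on $a$ and $\set{B_j}{j\in J}$. So, as $\gamma$ is large, there are only countably many of these dense sets in $U$. A filter $F\subset\P$, in any generic extension of $U$, is \textbf{complete} if it meets all of them.

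Let $F$ be complete. A definable property of assignments $u\in T^a$ holds \textbf{almost everywhere} if there is $(a',B')\in F$, with $a\subset a'$, such that it holds for all members of $B'\res a$. Exactly one of a property and its negation holds almost everywhere, and the notion respects conjunctions.

A \textbf{term} is a definable function $f\colon T^a\to M$, for some finite $a$. We regard $f$ as a function of assignments to any larger set of variables as well. Interpret equality, membership and the predicate for $V$ on terms by their truth almost everywhere.

\begin{lemma}\label{lemma: term model}
The structure of terms, modulo equality, is isomorphic to $(M_F,V)$ for a transitive class $M_F$. Writing $f_F$ for the image of a term $f$, we have
\[ (M_F,V)\models\phi(f^1_F,\dots,f^r_F)\iff (M,V)\models\phi(f^1(u),\dots,f^r(u))\text{ almost everywhere}. \]
The constant term with value $v\in V$ has image $v$. In particular, $(M_F,V)$ and $(M,V)$ satisfy the same sentences with parameters in $V$.
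\end{lemma}
\begin{proof}
We first prove the displayed equivalence for the structure of terms, by induction on $\phi$. The only nontrivial step is to find a witness when $\exists y\,\psi(y,\bar f(u))$ holds almost everywhere. For $v\in V$ and $k<\omega$, let
\[ B_{v,k}=\set{u\in T^a}{\exists t\in T^k\ \psi(\Phi(v,t),\bar f(u))}. \]
By Collection there is $\beta$ such that the sets $B_{v,k}$ with $v\in V_\beta$, together with the set of $u$ that have no witness, cover $T^a$. Since $F$ is complete, there are $v$ and $k$ such that $u\in B_{v,k}$ almost everywhere. Let $R$ consist of the pairs $(u,t)\in T^a\times T^k$ such that $u\notin B_{v,k}$ or $\psi(\Phi(v,t),\bar f(u))$. Completeness gives variables $c_1,\dots,c_k$ for $R$, and the term $u\mapsto\Phi(v,u(c_1),\dots,u(c_k))$ is a witness.

If $f(u)\in V$ almost everywhere, then $f$ is constant almost everywhere. To see this, cover $T^a$ by the sets $f^{-1}(v)$, for $v$ in a large enough $V_\beta$, and the set where $f(u)\notin V$. In particular, for any term $f$ the rank of $f(u)$ is almost everywhere equal to a fixed ordinal. So membership of terms is well-founded. It is set-like, since any member of $f$ is equal to a term with values in $\{\emptyset\}\cup\bigcup\range f$. It is extensional by the equivalence above. Let $M_F$ be the transitive collapse. By $\in$-induction the constant term $v$ collapses to $v$, so the predicate is interpreted as $V$.
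\end{proof}

Let $A_F$ and $T_F$ be the images of the constant terms $A$ and $T$. For a variable $c$, let $c_F\in T_F$ be the image of the term $u\mapsto u(c)$. Since $(M,V)$ satisfies that every set is in $V(A)$, we have
\[ M_F=V(A_F). \]

For complete filters $F,F'$ and $g\in\Z^\omega$, write $F'\equiv gF$ if for all finite $a$ and definable $B\subset T^a$, membership in $B$ holds almost everywhere for $F$ exactly when membership in $gB$ holds almost everywhere for $F'$. In this case renaming the variables by $g$ is an isomorphism between the two structures of terms. Hence
\begin{equation}\label{eq: invariance}
    A_{F'}=A_F,\qquad T_{F'}=T_F,\qquad (gc)_{F'}=c_F\ \text{ for every variable }c.
\end{equation}

\subsection{Fusion}
Fix in $V$ an enumeration $\seqq{(n_k,j_k)}{k<\omega}$ of $\omega\times\omega$ without repetitions. For a sequence $x=\seqq{x_n}{n<\omega}$ of subsets of $\omega$, define $\hat x\in 2^\omega$ by $\hat x(k)=1\iff j_k\in x_{n_k}$.

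\begin{lemma}[Fusion]\label{lemma: fusion}
There are integers $m_k>\sum_{i<k}m_i$, and an absolute definition, with a parameter in $U$, of a complete filter $F(x)$ for each such $x$ in any generic extension of $U$, with the following property. If $x_n\mathbin{\triangle}x'_n$ is finite for every $n$, then $F(x')\equiv gF(x)$, where
\begin{equation}\label{eq: cocycle}
    g(n)=\sum_{k\,:\,n_k\leq n}\bigl(\hat x'(k)-\hat x(k)\bigr)\,m_k.
\end{equation}
\end{lemma}
Note that each of these sums has only finitely many nonzero terms.

\begin{proof}
Work in $U$, and enumerate the dense sets above as $\seqq{D_k}{k<\omega}$. We choose $p_k\in\P$ and $m_k$ by recursion, starting from any $p_0$. Write $g_k=g_{n_k,m_k}$, and for $s\in 2^k$ write $g_s=\sum_{i<k}s(i)g_i$. We require that
\begin{enumerate}
    \item $p_{k+1}\leq p_k$ and $g_kp_{k+1}\leq p_k$;
    \item $g_sp_{k+1}\in D_k$ for all $s\in 2^{k+1}$.
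\end{enumerate}
Given $p_k$, use (P5) to find $m_k>\sum_{i<k}m_i$ and $q\in\P$ below both $p_k$ and $g_kp_k$. Then $q'=(-g_k)q$ satisfies $q'\leq p_k$ and $g_kq'\leq p_k$. Each $g_s$ is an automorphism of $\P$, and $D_k$ is dense open. So we can extend $q'$ finitely many times to obtain $p_{k+1}$. As $\P$ is countable, no choice is needed.

By (1), for every $x$ the sequence $\seqq{g_{\hat x\res k}\,p_k}{k<\omega}$ is decreasing. Let $F(x)$ be the filter it generates. By (2), $F(x)$ is complete.

Let $x,x'$ and $g$ be as in the statement, and fix $r<\omega$. For all sufficiently large $k$, the sequences $g_{\hat x'\res k}$ and $g+g_{\hat x\res k}$ agree below $r$. For such $k$, the conditions $g_{\hat x'\res k}\,p_k$ and $g(g_{\hat x\res k}\,p_k)$ have the same variables in the rows below $r$, and the same restriction to these variables. Whether a property of those variables holds almost everywhere is determined by any tail of these restrictions. Since $r$ was arbitrary, $F(x')\equiv gF(x)$.
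\end{proof}

\section{Construction in $V[H](C)$ (proof of Theorem~\ref{thm: dichotomy})}\label{section: proof of dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm: dichotomy}]
If both alternatives held, the model in (2) would be a generic extension of $V$. It would then be generated over $V[H]$ by a subset of $V$, contrary to Lemma~\ref{lemma: selector}.

Assume that (1) fails. Let $\gamma$ be a sufficiently large limit ordinal, and let $U=V[H]$ and $x\mapsto F(x)$ be as in Section~\ref{section: construction}. Let $C$ be the sequence of classes of a generic sequence of Cohen reals over $U$, and put $N=U(C)$.

Let $x$ and $x'$ be selectors for $C$ in a common generic extension, and let $g$ be given by \eqref{eq: cocycle}. By \eqref{eq: invariance}, the sets
\[ A^*=A_{F(x)},\qquad T^*=T_{F(x)} \]
are the same for $x$ and $x'$. Also $(n,0,0)_{F(x)}=(n,g(n),0)_{F(x')}$. By (P4), this is equal to $(n,0,0)_{F(x')}$ if and only if $g(n)=0$. Since $m_k>\sum_{i<k}m_i$, the sum \eqref{eq: cocycle} vanishes only if all its terms do. Therefore
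\[ (n,0,0)_{F(x)}=(n,0,0)_{F(x')}\iff x\res(n+1)=x'\res(n+1). \]
So there are well-defined injective maps
\[ e_n\colon C_0\times\dots\times C_n\to T^*,\qquad e_n(x\res(n+1))=(n,0,0)_{F(x)}. \]
The sequence $e=\seqq{e_n}{n<\omega}$ can be computed from any one selector, by varying its initial segments, and the result does not depend on the selector.

Now take selectors $x$ and $x'$ which are mutually generic over $N$. The sets $A^*$, $T^*$ and $e$ belong to $N[x]\cap N[x']$, which is $N$ by Fact~\ref{fact: Grigorieff}(4). In particular,
\[ M^*=M_{F(x)}=V(A^*)\subset N. \]

\begin{claim}
$N$ is a generic extension of $M^*$.
\end{claim}
\begin{proof}
Consider the set
\[ Z=\set{(n,e_n(y),j)}{n<\omega,\ y\in C_0\times\dots\times C_n,\ j\in y_n}. \]
It belongs to $N$, and it is a subset of $\omega\times T^*\times\omega\in M^*$. Since $e_n$ is injective, the nonempty sets of the form $\set{j}{(n,t,j)\in Z}$, for $t\in T^*$, are exactly the members of $C_n$. So $C$ is recovered from $Z$, and $N$ is generated over $M^*$ by $H$ and $Z$. These two sets can be coded as a single subset of $M^*$.

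By Lemma~\ref{lemma: selector}, $N[x]=U[x]$ is a generic extension of $V$. By Fact~\ref{fact: Grigorieff}(1), it is a generic extension of $M^*=V(A^*)$. The claim now follows from Fact~\ref{fact: Grigorieff}(2), applied with $M^*$ as the ground model.
\end{proof}

Consequently $(M^*,V)$ satisfies the following sentence, whose only parameter is $\gamma$:
\begin{quote}
Some poset forces that the universe is $V[H](C)$, for a $\Col(\omega,V_\gamma)$-generic filter $H$ over $V$ and a Cohen sequence $C$ over $V[H]$.
\end{quote}
By Lemma~\ref{lemma: term model}, $(M,V)$ satisfies it too. By Lemma~\ref{lemma: selector}, any such $C$ is the sequence of classes of a generic sequence of Cohen reals over $V[H]$. This is alternative (2).
\end{proof}

\subsection{Consequences}
Write $N_\gamma$ for a model as in alternative (2). By homogeneity, its theory with parameters in $V$ does not depend on the generic filters.

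\begin{cor}\label{cor: transfer}
A sentence with parameters in $V$ can be forced over every symmetric extension of $V$ which is not a generic extension of $V$, if and only if it can be forced over $N_\gamma$ for unboundedly many limit ordinals $\gamma$.
\end{cor}
\begin{proof}
Each $N_\gamma$ is such a symmetric extension, by Lemma~\ref{lemma: selector}. The converse is immediate from Theorem~\ref{thm: dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Feferman-Levy}]
By a theorem of Usuba~\cite[Section~4]{Usuba}, a model $M$ of $\SVC$ is a symmetric extension of a definable inner model $V$ of $\ZFC$. If $\AC$ fails in $M$, then $M$ is not a generic extension of $V$. By Theorem~\ref{thm: dichotomy}, it suffices to force the conclusion over $N=U(\seqq{[x_n]}{n<\omega})$, where $U\models\ZFC$ and $x$ is a generic sequence of Cohen reals over $U$.

Let $\kappa_n=\beth_n^U$. The finite support product of the posets $\Col(\omega,\kappa_n)$, taken over all pairs $(n,y)$ with $y\in[x_n]$, belongs to $N$. Let $h=\seqq{h_{n,y}}{n<\omega,\ y\in[x_n]}$ be generic for it over $U[x]$. We show that $N[h]$ is as required.

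Let $\Gamma$ be the group of finite subsets of $\omega$ under $\triangle$. In $U$, let $\Q_n$ be the product of Cohen forcing with the finite support product of $\Gamma$ many copies of $\Col(\omega,\kappa_n)$. The objects
\[ K_n=\bigl(x_n,\seqq{h_{n,\,x_n\triangle s}}{s\in\Gamma}\bigr) \]
form a generic sequence $K$ for the finite support product of the $\Q_n$. Let $t\in\Gamma$ act on $\Q_n$ by flipping the Cohen bits in $t$ and moving the index $s$ to $s\mathbin{\triangle}t$. Given two conditions, choose $t$ which makes their Cohen parts compatible, and add to $t$ a number larger than all those mentioned. This makes their sets of indices disjoint. So Lemma~\ref{lemma: permutation} applies. The orbit $O_n$ of $K_n$ and the function $y\mapsto h_{n,y}$ are uniformly definable from each other, so $N[h]=U(O)$.

Let $R_m$ be the set of reals of $U[K\res m]$. It depends only on $O\res m$, so $\seqq{R_m}{m<\omega}\in N[h]$. By Lemma~\ref{lemma: permutation}(2), its union is the set of all reals of $N[h]$. For $m\geq1$, the poset $\Q_0\times\dots\times\Q_{m-1}$ has size $\kappa_{m-1}$ in $U$. Hence $R_m$ is an image of $\kappa_m$ in $U[K\res m]$, and it is countable in $U[K\res(m+1)]\subset N[h]$. Each $\kappa_m$ is countable in $N[h]$, while $\sup_m\kappa_m$ is uncountable in every $U[K\res m]$. By Lemma~\ref{lemma: permutation}(2) again, $\sup_m\kappa_m$ is $\omega_1$ in $N[h]$.

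The set $\trcl(\{O\})$ is the increasing union of the well-orderable sets $\{O\}\cup\trcl(O\res m)$. Since $U\models\ZFC$, Fact~\ref{fact: definability} shows that every set in $N[h]$ is a countable union of well-orderable sets.

Finally, split $[x_n]$ into two halves, putting $y$ and $y'$ in the same half when $|y\mathbin{\triangle}y'|$ is even. Let $P_n$ be the pair of these halves. Suppose that $f\in N[h]$ chooses from infinitely many $P_n$. By Lemma~\ref{lemma: permutation}(1), for one such $n$ there is a name $\dot f$ fixed by the action of $\Gamma$ on $\Q_n$. Let $p$ force that $\dot f$ chooses a half of $[\dot x_n]$, and decide whether this half contains $\dot x_n$. For large $k$, the action of $\{k\}$ on coordinate $n$ sends $p$ to a compatible condition which makes the opposite decision. This is a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm: dichotomy} cannot be reversed. If $V\models\ZFC$, then every set in $N_\gamma$ is a countable union of well-orderable sets, by the argument above. Every set in a generic extension is an image of a set of names, so this property is preserved by forcing. Thus no generic extension of $N_\gamma$ contains an amorphous set.
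\end{remark}

\section{Towers (proof of Theorem~\ref{thm: universal})}\label{section: towers}
We first isolate properties which characterize the trees of Hayut and Shani. They are suggested by the analysis of dense sets in \cite[Section~8]{Hayut-Shani}. We then build such a tree inside $M$, large enough to be mapped onto the generator of $M$.

\begin{defn}\label{defn: tower}
A \textbf{tower} of height $\alpha\geq1$ is a tree $\cA$, in some generic extension of $V$, with a single root at level $0$ and levels $A_\beta$ for $1\leq\beta\leq\alpha$, such that the following hold.
\begin{enumerate}
    \item[(T1)] The members of $A_1$ have the form $[y]$ with $y\subset\omega$. Any finitely many reals from distinct members of $A_1$ are mutually generic Cohen reals over $V$.
    \item[(T2)] For $1\leq\beta<\alpha$, the members of $A_{\beta+1}$ have the form $[y]$ with $y\subset A_\beta$. A node of limit level is the set of its predecessors other than the root.
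    \item[(T3)] Every node below level $\alpha$ has infinitely many immediate successors, and has successors at every higher level.
    \item[(T4)] Suppose that $\delta<\beta<\alpha$, that $t$ is a node of level $\delta$, and that $y_1,\dots,y_k$ belong to distinct members of $A_{\beta+1}$. Then every pattern of membership in $y_1,\dots,y_k$ is realized by infinitely many nodes of $A_\beta$ above $t$.
\end{enumerate}
\end{defn}

Recall the iteration of \cite[Section~4]{Hayut-Shani}. The first level consists of the classes of a generic sequence of Cohen reals. Given the tree up to level $\beta$, one adds $\omega$ many subsets of $A_\beta$ by finite conditions and lets $A_{\beta+1}$ be the set of their classes. The predecessor map from $A_{\beta+1}$ to $A_\beta$ is then added by finite conditions. At a limit stage, one adds $\omega$ many cofinal branches by finite conditions.

After a root is attached, the result is a tower. Properties (T1) and (T2) hold by definition. Property (T3) holds by induction, since the generic predecessor maps have infinite fibers and the generic branches pass through every node. For (T4), the nodes of $A_\beta$ above $t$ form an infinite set in the model over which the subsets of $A_\beta$ are added, so a density argument applies.

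\subsection{Uniqueness}
\begin{lemma}\label{lemma: uniqueness}
Let $\cA$ and $\cA'$ be towers of the same height. For every formula $\phi$ with parameters in $V$,
\[ (V(\cA),V)\models\phi(\cA)\iff(V(\cA'),V)\models\phi(\cA'). \]
\end{lemma}
\begin{proof}
Let $\cB$ be a tower with levels $B_\beta$, and let $r$ assign to the members of $B_1$ reals which are distinct modulo finite. Define $\iota(b)=[r(b)]$ at level $1$, $\iota(b)=\set{\iota[y]}{y\in b}$ at higher successor levels, and $\iota(b)=\iota[b]$ at limit levels. Here $\iota[y]$ is the pointwise image. Let $\cB[r]$ be the image of the tree $\cB$ under $\iota$.

Suppose that $\cA\in V[G]$ and $\cB\in V[G^*]$ are towers of the same height, where $G$ and $G^*$ are mutually generic. We will show that $\cA=\cB[r]$ for some $r$ which is generic over $V[G^*]$ for the poset $\Add(\omega,B_1)$ of finite partial functions from $B_1\times\omega$ to $2$.

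This suffices. Finite changes to $r$ do not affect $\cB[r]$, so the trivial condition decides whether $\phi(\cB[\dot r])$ holds in $V(\cB[\dot r])$. Thus the truth value of $\phi(\cA)$ in $V(\cA)$ is determined by $\cB$ and $V[G^*]$. Given $\cA\in V[G]$ and $\cA'\in V[G']$, we may take $G^*$ generic over both $V[G]$ and $V[G']$ for a poset which adds a tower of the same height, and compare both towers to that one.

Consider the following poset in $V[G][G^*]$, ordered by extension. A condition consists of
\begin{itemize}
    \item a level-preserving isomorphism $h$ from the downward closure of a finite nonempty set of nodes of $\cA$ onto such a set in $\cB$;
    \item a real $y_a\in a$ for each $a\in A_1\cap\dom h$;
    \item for finitely many $a\in\dom h$ at levels $\beta+1\geq2$, representatives $y_a\in a$ and $y'_a\in h(a)$ such that $t\in y_a\iff h(t)\in y'_a$ for all $t\in A_\beta\cap\dom h$.
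\end{itemize}
Representatives can be added for any further $a\in\dom h$ of successor level. Indeed, $\dom h$ has finitely many nodes at each level, and $y'_a$ may be changed on a finite set.

Next, we can add any node $b\notin\dom h$ to the domain. Let $\beta$ be its level, and write $b_\xi$ for its projection to level $\xi\leq\beta$. Let $\delta$ be least with $b_\delta\notin\dom h$. Then $\delta$ is a successor. Otherwise one of the finitely many generators of $\dom h$ would lie above all $b_\xi$ for $\xi<\delta$, and its projection to level $\delta$ would be $b_\delta$, by (T2).

List as $\delta=\delta_0<\dots<\delta_k=\beta$ the ordinals $\delta$, $\beta$, and all $\xi$ between them for which representatives have been chosen at level $\xi+1$. By (T3) and (T4), we can successively choose an increasing chain of nodes $b'_i\in B_{\delta_i}$ above $h(b_{\delta-1})$, with $b'_0\notin\range h$, such that
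\[ b'_i\in y'_a\iff b_{\delta_i}\in y_a \]
for all representatives chosen at level $\delta_i+1$. Extend $h$ by sending the projections of $b$ to those of $b'_k$. If $\delta=1$, choose \emph{any} real in $b_1$. The result is a condition. In the same way, any node of $\cB$ can be added to the range.

A generic filter therefore gives an isomorphism $h\colon\cA\to\cB$ with $h[y_a]=y'_a$ for all $a$ of successor level at least $2$. It follows that $h(a)=\set{h[y]}{y\in a}$ for these $a$, and $h(a)=h[a]$ at limit levels. Setting $r(h(a))=y_a$ for $a\in A_1$, we get $\cB[r]=\cA$.

It remains to see that $r$ is generic. Fix a condition and a dense set $D\subset\Add(\omega,B_1)$ in $V[G^*]$. The condition determines finitely many values of $r$. These reals lie in $V[G]$ and are mutually generic over $V$, hence over $V[G^*]$ by the product lemma. So some $d\in D$ agrees with them. Add the remaining nodes mentioned by $d$ to the range of $h$, choosing each new real within its class so that it agrees with $d$. The resulting condition forces that $r$ extends $d$.
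\end{proof}

\begin{cor}\label{cor: towers are generic}
If $\cA$ is a tower of height $\alpha$, then $V(\cA)$ is a Hayut--Shani model of height $\alpha$.
\end{cor}
\begin{proof}
Let $\phi(\cA)$ say that in some generic extension there is a $V$-generic filter for the Hayut--Shani iteration which produces $\cA$. If $\cA'$ is produced by that iteration, then $\phi(\cA')$ holds in $V(\cA')$ by Fact~\ref{fact: Grigorieff}(1). Now apply Lemma~\ref{lemma: uniqueness}.
\end{proof}

\subsection{Construction in $M$}
We follow the plan of the construction in \cite[Section~8.1]{Hayut-Shani}, with the cumulative hierarchy of $M$ in place of the ordinals. The independent families are obtained by Hausdorff's method~\cite{Hausdorff}, which does not need choice.

\begin{proof}[Proof of Theorem~\ref{thm: universal}]
Work in $M=V(A)$, and let $D_\delta$ be the set of all sets of rank below $\omega+\delta$. Using a flat pairing function, such as the Quine--Rosser pair, fix a coding of finite sequences under which every $D_\delta$ is closed. Let $\alpha$ be such that $A\in D_\theta$ for some $\theta<\alpha$.

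For $\beta\leq\alpha$, let $I_\beta$ be the set of all $\eta\in\prod_{\delta<\beta}D_\delta$ with $\eta(\delta)=\emptyset$ for all but finitely many $\delta$. Under end-extension these sets are the levels of a tree satisfying (T3). For $\eta\in I_{\beta+1}$, let $\eta^*\in D_\beta$ code $\eta(\beta)$ together with the increasing list of pairs $(\delta,\eta(\delta))$ for which $\delta<\beta$ and $\eta(\delta)\neq\emptyset$. The map $\eta\mapsto\eta^*$ is injective on $I_{\beta+1}$.

A \emph{test} is a code for a sequence $(w_1,\dots,w_r,P,n)$, where $P\subset 2^r$ and $n<\omega$. A set $X$ \emph{passes} the test if the sequence of truth values of the statements $w_i\in X$ belongs to $P$. For $1\leq\beta<\alpha$ and $\eta\in I_{\beta+1}$, put
\[ y_\eta=\set{\nu\in I_\beta}{\text{the last nonempty entry of }\nu\text{ is a test passed by }\eta^*}. \]

\begin{claim}
Let $\eta_1,\dots,\eta_k\in I_{\beta+1}$ be distinct, and let $\mu\in I_\delta$ with $\delta<\beta$. Every pattern of membership in $y_{\eta_1},\dots,y_{\eta_k}$ is realized by infinitely many $\nu\in I_\beta$ extending $\mu$.
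\end{claim}
\begin{proof}
Choose $w_1,\dots,w_r\in\eta_1^*\cup\dots\cup\eta_k^*$ which separate the sets $\eta_i^*$. They lie in $D_\varepsilon$ for some $\varepsilon$ with $\delta\leq\varepsilon<\beta$. Choose $P$ so that the test $(w_1,\dots,w_r,P,n)$ is passed by exactly the prescribed sets $\eta_i^*$. For every $n$ this test belongs to $D_\varepsilon$, and for all but at most one $n$ it is a nonempty set. Extend $\mu$ by placing the test at coordinate $\varepsilon$ and $\emptyset$ at all other new coordinates.
\end{proof}

The set $I_1$ belongs to $V$ and is countable there. So a Cohen real in $M$ can be split into a family $\seqq{c_\eta}{\eta\in I_1}$ of mutually generic Cohen reals over $V$. Define by recursion
\[ \iota(\eta)=\begin{cases}
[c_\eta] & \text{if }\eta\in I_1,\\
\bigl[\iota[y_\eta]\bigr] & \text{if }\eta\in I_{\beta+1}\text{ and }\beta\geq1,\\
\set{\iota(\eta\res\beta)}{0<\beta<\lambda} & \text{if }\eta\in I_\lambda\text{ and }\lambda\text{ is a limit},
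\end{cases} \]
and let $A_\beta=\iota[I_\beta]$. By the claim, distinct nodes $\eta$ give sets $y_\eta$ which are distinct modulo finite. So $\iota$ is injective on each level. Transfer the tree order along $\iota$. The resulting tree $\cA\in M$ is a tower, with (T4) given by the claim. By Corollary~\ref{cor: towers are generic}, $V(\cA)$ is a Hayut--Shani model of height $\alpha$.

By Fact~\ref{fact: Grigorieff}(1), $M=V(\cA)(A)$ is a symmetric extension of $V(\cA)$. The map $\iota(\eta)\mapsto\eta(\theta)$ belongs to $M$. It sends $A_{\theta+1}\in V(\cA)$ onto the transitive set $D_\theta$, which has $A$ as an element. By Lemma~\ref{lemma: small}, $M$ is a generic extension of $V(\cA)$.
\end{proof}

\section{Arbitrary failures of choice (proof of Theorem~\ref{thm: unconditional})}\label{section: unconditional}
In this section $V$ is any model of $\ZF$ in which $\AC$ fails. The axiom of multiple choice is equivalent to $\AC$ over $\ZF$ \cite[Theorem~9.1]{Jech}. So we may fix a family $\seqq{X_i}{i\in I}$ of nonempty sets which has no \emph{multiple choice function}, that is, no function choosing a nonempty finite subset of each $X_i$.

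Let $\Gamma$ be the product of the free group on two generators with $\Z/2\Z$. It has a subgroup of index two, an element of order two, and a paradoxical decomposition. Write $\Gamma$ as an increasing union of finite sets $\Gamma_n$.

\begin{defn}
A nontrivial condition in $\Q_i$ consists of a nonempty finite set $E\subset X_i$, a number $m<\omega$, and a function $p\colon E\times m\to\Gamma$. We let $(E',m',p')\leq(E,m,p)$ if $E\subset E'$, $m\leq m'$, $p\subset p'$, and
\[ p'(a,k)=p'(b,k)\quad\text{whenever }a,b\in E\text{ and }m\leq k<m'. \]
The trivial condition is regarded as having $E=\emptyset$. Let $\P$ be the finite support product of the posets $\Q_i$.
\end{defn}

Two conditions in $\Q_i$ are compatible if they have the same $m$ and agree on their common domain. They are also compatible if their sets $E$ are disjoint, since we may extend them to the same length and take the union.

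Say that a condition in $\P$ has \emph{size at most $n$} if its sets $E$ have at most $n$ elements in total, counted over all coordinates, its numbers $m$ are at most $n$, and its values lie in $\Gamma_n$. Every condition has size at most $n$ for some $n$. The next lemma uses a finite chain condition; see \cite{Karagila-Schlicht} for related uses of finite antichains without choice.

\begin{lemma}\label{lemma: no multiple choice}
$\P$ does not add a multiple choice function for $\seqq{X_i}{i\in I}$.
\end{lemma}
\begin{proof}
Code a condition of size at most $n$ by the partial function which sends each $i$ in its support to the number $m$ at $i$, and each $(i,a)$ with $a\in E$ to the row of values at $a$. The domain of the code has at most $2n$ points, and its values lie in a finite set of some size $s$ which depends only on $n$. Conditions with compatible codes are compatible. Finitely many pairwise incompatible codes define disjoint events, each of probability at least $s^{-2n}$, in a finite product space. So an antichain of conditions of size at most $n$ has at most $s^{2n}$ members.

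Suppose that $p$ forces $\dot K$ to be a multiple choice function. For each $i$, let $n$ be least such that some $q\leq p$ of size at most $n$ decides $\dot K(i)$. Such conditions decide only finitely many different values, and we take the union of these values. This defines a multiple choice function in $V$, a contradiction.
\end{proof}

Let $G\subset\P$ be generic. It adds sequences $r_{i,a}\in\Gamma^\omega$ for $a\in X_i$. For fixed $i$ these are all eventually equal. Let $\rho_i$ be their common class under eventual equality. The group $\Gamma$ acts on $\Q_i$ by multiplying all values on the left. The set
\[ Z=\set{\bigl(i,a,k,b,l,\ r_{i,a}(k)^{-1}r_{i,b}(l)\bigr)}{i\in I,\ a,b\in X_i,\ k,l<\omega} \]
is unchanged by these actions. By Fact~\ref{fact: Grigorieff}(2), $W=V(Z)$ is a generic extension of $V$. We show that it satisfies Theorem~\ref{thm: unconditional}.

The group $\Gamma$ acts freely on the eventual equality classes in $\Gamma^\omega$. Let $O_i$ be the orbit of $\rho_i$. It is also the orbit of the class of $k\mapsto r_{i,a}(0)^{-1}r_{i,a}(k)$, for any $a\in X_i$. So $\seqq{O_i}{i\in I}\in W$.

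\begin{lemma}\label{lemma: invariant}
Let $\Gamma$ act on a countable set $\Omega$ in $V$. Suppose that $f\in W$ assigns a set $f(i,t)\subset\Omega$ to each $i\in I$ and $t\in O_i$, and that $f(i,\sigma t)=\sigma f(i,t)$ for all $\sigma\in\Gamma$. Then $f(i,\rho_i)$ is $\Gamma$-invariant for some $i$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact: definability}, $f$ is definable from $Z$ and a parameter in $V$. Let $\dot f$ be the name given by this definition. Suppose that $p\in G$ forces that $\dot f$ is a counterexample.

Fix $i$ outside the support of $p$. View $V[G]$ as a $\Q_i$-generic extension of the model generated by the other coordinates of $G$. Let $\dot Y$ be the $\Q_i$-name for $f(i,\rho_i)$ over that model. Applying $\sigma\in\Gamma$ to the $\Q_i$-generic filter leaves $Z$ and $f$ unchanged, and replaces $\rho_i$ by $\sigma\rho_i$. So it replaces the value $Y$ of $\dot Y$ by $\sigma Y$. Since $Y$ is not invariant, there is $w\in\Omega$ such that the trivial condition does not decide $w\in\dot Y$. Take the first such $w$ in a fixed enumeration of $\Omega$.

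Let $n$ be least such that some condition in $\Q_i$ of size at most $n$ forces $w\in\dot Y$. Let $\cF_i$ be the family of the sets $E$ of all these conditions. A condition forcing $w\notin\dot Y$ is incompatible with each of them, so its set $E$ is a finite transversal of $\cF_i$. By Lemma~\ref{lemma: core}, the core of $\cF_i$ is a nonempty finite subset of $X_i$.

The definition of $\cF_i$ in $V[G]$ is uniform in $i$. After making finitely many further choices on the support of $p$, we obtain a multiple choice function in $V[G]$. This contradicts Lemma~\ref{lemma: no multiple choice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: unconditional}]
Work in $W$. In each application of Lemma~\ref{lemma: invariant}, the action on $\Omega$ is induced by left multiplication.

Let $\Delta\leq\Gamma$ have index two, and let $P_i$ be the pair of $\Delta$-orbits in $O_i$. Given a choice function $s$ for these pairs, put $f(i,t)=\set{\sigma\in\Gamma}{\sigma^{-1}t\in s(i)}$. This is always a coset of $\Delta$, so it is never invariant. Hence there is no such $s$.

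Given a linear order $<$ of the eventual equality classes in $\Gamma^\omega$, put
\[ f(i,t)=\set{(\sigma,\tau)\in\Gamma^2}{\sigma^{-1}t<\tau^{-1}t}. \]
An invariant value would be a left-invariant linear order of $\Gamma$. This is impossible, as $\Gamma$ has an element of order two. Two sequences are eventually equal exactly when their graphs have finite symmetric difference. So $\mathcal{P}(\omega\times\Gamma)/\mathrm{fin}$ cannot be linearly ordered, and neither can $\mathcal{P}(\omega)/\mathrm{fin}$. The map $x\mapsto\sum_{k\in x}1/(k+2)!$ induces an injection of $\mathcal{P}(\omega)/\mathrm{fin}$ into $\R/\Q$. A Vitali set would linearly order $\R/\Q$, so there is none. A basis of $\R$ over $\Q$ would yield a Vitali set, namely the kernel of a coordinate functional which does not vanish at $1$.

Finally, suppose that $\mu$ is a finitely additive probability measure on $\mathcal{P}(\omega)$ which vanishes on finite sets. Each eventual equality class $t$ determines a finitely additive probability measure on $\Gamma$, by $\nu_t(B)=\mu(r^{-1}[B])$ for any $r\in t$. Let $\mathcal{E}$ be the countable set of all left translates of the pieces of a paradoxical decomposition of $\Gamma$ in $V$. Put
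\[ f(i,t)=\set{(B,q)\in\mathcal{E}\times\Q}{\nu_t(B)>q}. \]
If $f(i,t)$ were invariant, then $\nu_t$ would give each piece the same measure as all its translates, and the decomposition would give $1=2$. So there is no such $\mu$. A free ultrafilter on $\omega$ would give such a measure. So would the Hahn--Banach theorem, applied to extend the limit functional to $\ell^\infty$ below $\limsup$.
\end{proof}

\end{document}
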